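\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Peel}{\textup{\texttt{Peel}}}
\newcommand{\Rebuild}{\textup{\texttt{Rebuild}}}

\title{Fully Dynamic $k$-Clustering with a Binary Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Costa, Lattanzi and
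Parotsidis~\cite{BCLP23} that metric $k$-median and $k$-means can be
$O(1)$-approximated under insertions and deletions, spending $\tilde O(k)$
amortized time on an update and $\tilde O(k^2)$ worst-case time on a query. We
run successive sampling with fixed thresholds, on the schedule of a binary
counter. Layer $i$ is then paid for by the points whose distances to the current
optimal centers have rank between $2^i+1$ and $2^{i+1}$. This one observation
deals with the updates, with double counting between layers, and with both
objectives. The only result we use without proof is a classical static algorithm
with quadratic running time.
\end{abstract}

\section{Introduction}

Metric clustering asks for a few points that represent a data set well. We are
given a finite set $U$ in a metric space with distance function $d$, an integer
$k\ge 1$ and an exponent $p\ge 1$. A \emph{solution} is a set $S\subseteq U$ of
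at most $k$ \emph{centers}. Its cost is $\cost(S):=\sum_{x\in U}d(x,S)^p$, where
$d(x,S)$ is the distance from $x$ to its nearest center, and $\opt(U)$ is the
least cost of a solution. The cases $p=1$ and $p=2$ are $k$-median and $k$-means.

In the \emph{fully dynamic} setting, an algorithm preprocesses an initial set and
then receives \emph{updates}, each of which adds a point to $U$ or removes one.
On a \emph{query} it must list a solution for the current $U$. Its amortized
update time is $\lambda$ if a budget of $\lambda$ per initial point and $\lambda$
per update always covers the time spent so far on preprocessing and updates. We
write $n$ for the current size of $U$ and set $k':=k+\log n$. The notation
$\tilde O(\cdot)$ hides powers of $\log n$ and nothing
else.\footnote{In bounds on time and size, read $\log n$ as $\log(n+2)$.}

\paragraph{Our Contributions.}
We give a simpler algorithm and analysis for the main theorem of~\cite{BCLP23},
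which we prove in the following explicit form.

\begin{theorem}\label{thm:main}
Fix $p\in\{1,2\}$ and a constant $c\ge1$. In any metric space, the problem above
has a randomized fully dynamic algorithm with amortized update time
$O(k'\log n)=\tilde O(k)$ and worst-case query time
$O((k'\log n)^2)=\tilde O(k^2)$. For every update sequence, each query returns a
solution of cost $O(1)\cdot\opt(U)$ with probability at least $1-n^{-c}$.
\end{theorem}

The time bounds hold for every outcome of the random choices and do not depend on
the aspect ratio. The same proof applies to adaptively chosen updates
(Remark~\ref{rem:adaptive}).

\paragraph{Our Techniques.}
We begin with the known proofs. The algorithm of~\cite{BCLP23}, which is the
closest to ours, maintains the layers produced by the \emph{successive sampling}
of Mettu and Plaxton~\cite{MP04}: draw a sample, set aside a constant fraction of
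the points closest to it, and repeat on the rest. A layer is rebuilt once a
constant fraction of its input has changed. The analysis of these layers
\cite[Appendix~B]{BCLP23} consists of ten lemmas, two of which are imported from
Mettu's thesis~\cite{Mettu02}. Besides a sampling bound, it establishes that
\begin{enumerate}
\item[(a)] the layers still shrink geometrically after updates;
\item[(b)] the best partial covering radius of a layer's old input is bounded in
terms of that of its current input; and
\item[(c)] the overlapping lower bounds on $\opt(U)$ given by different layers
can be added up, after splitting the layers into residue classes and removing the
overlaps within each class.
\end{enumerate}
The argument is then adapted to relaxed metrics to obtain $k$-means.

Dupr\'e la Tour, Henzinger and Saulpic~\cite{DHS24} gave a second proof, with a
better approximation constant. It maintains a coreset at every node of a
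merge-and-reduce tree, and relies on the analysis of coresets built by group
sampling. Later algorithms achieve more than Theorem~\ref{thm:main} asks, such as
an explicit solution with small recourse~\cite{BCF25}, or worst-case update
time~\cite{GS26,Fan26} (the first of these two papers concentrates on
$k$-center). They add further machinery to the layers of~\cite{BCLP23}, and we do
not reprove their stronger guarantees.

We keep successive sampling, but fix all sizes and rebuilding times in advance.
Layer $i$ is rebuilt every $2^i$ updates, and it leaves exactly $4\cdot 2^i$
points to the lower layers whenever it takes any. Step~(a) becomes a direct
count. In place of (b) and (c), we sort the distances from the \emph{current}
points to the \emph{current} optimal centers as $a_1\ge a_2\ge\cdots\ge a_n$. The
$4\cdot2^i$ points left behind by layer $i$ allow for three kinds of exceptions:
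\[
\underbrace{2\cdot 2^i}_{\text{now farthest from the optimal centers}}
\;+\;\underbrace{2^i}_{\text{deleted since the rebuild}}
\;+\;\underbrace{2^i}_{\text{in groups that the sample missed}}.
\]
It follows that the clusters of layer $i$ have diameter at most $4a_{2^{i+1}}$.
They contain $O(2^i)$ points, so the terms $a_j^p$ with $2^i<j\le2^{i+1}$ pay for
them, and no term is used twice. We never compare the radii of two point sets, or
of two layers. The algorithm keeps no centers between queries and no per-layer
update counters, and its analysis needs no potential function.

Several ingredients are borrowed. The sampling step, and its comparison with the
best partial cover, come from~\cite{MP04}; Thorup~\cite{Thorup04} uses a related
sampling scheme. Rebuilding the layers lazily is the idea of~\cite{BCLP23}, and
the schedule is that of Bentley and Saxe~\cite{BS80}. Our treatment of deleted
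points as outliers resembles their treatment as extra centers in~\cite{DHS24}.
The summation over ranks is Cauchy's condensation argument, and queries use the
reduction of Guha et al.~\cite{GMMO00}. Our contribution is to match fixed
thresholds to this schedule, so that the direct charge to ranks suffices.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{BCLP23}, evaluating the distance between two current points takes
$O(1)$ time. A point that is deleted and inserted again counts as a new point. We
write $\diam(X)$ for the largest distance within $X$, with $\diam(\emptyset)=0$.

\begin{definition}
For a finite set $X$ and an integer $z\ge0$, let $\rho_z(X)$ be the least
$\rho\ge0$ such that, after discarding at most $z$ points, $X$ can be split into
at most $k$ groups of diameter at most $\rho$.
\end{definition}

In a \emph{weighted instance} $(R,w)$, a set $S\subseteq R$ of at most $k$
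centers has cost $\sum_{y\in R}w(y)\,d(y,S)^p$. To answer queries we use the same
static algorithm as~\cite{BCLP23}.

\begin{theorem}[Mettu and Plaxton~\cite{MP03}]\label{thm:static}
For $p\in\{1,2\}$, a deterministic algorithm finds an $O(1)$-approximate solution
to a weighted instance on $\ell$ points in time $O(\ell^2+\ell\log\Delta)$, where
$\Delta$ is the ratio of the largest to the smallest nonzero distance.
\end{theorem}

If the weights are positive integers with sum $n$, a routine truncation of the
distances replaces $\log\Delta$ by $\log n$. Appendix~\ref{app:aspect} gives the
details.

\section{Our Algorithm}

We maintain a partition of $U$ into a \emph{buffer} $W$ and a collection of
nonempty \emph{clusters}. Each cluster belongs to one of the \emph{layers}
$0,1,2,\dots$.

\subsection{The Static Sampling Step}

Algorithm~\ref{alg:peel} builds layer $i$ out of the buffer. It is one round of
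the successive sampling of~\cite{MP04}, with a fixed number of points left over.
We say that a call is \emph{active} if it gets past Line~1.

\begin{algorithm}[H]
\caption{$\Peel(i)$}\label{alg:peel}
\begin{algorithmic}[1]
\STATE $m\leftarrow2^i$; \textbf{if} $|W|\le4m$ \textbf{then return}
\STATE Let $Q$ consist of $s:=\lceil 9(k+(c+1)\ln(2|U|))\rceil$ independent
uniform samples from $W$
\STATE Remove from $W$ all but the $4m$ points farthest from $Q$, breaking ties
arbitrarily
\STATE Group the removed points by their nearest sample; these groups are the
clusters of layer $i$
\end{algorithmic}
\end{algorithm}

An active call \emph{fails} if it creates a cluster of diameter greater than
$2\rho_{3m}(W)$, where $W$ is the buffer at the start of the call.

\begin{lemma}\label{lem:sample}
An active call that starts with $|W|\le9m$ fails with probability at most
$(2|U|)^{-(c+1)}$.
\end{lemma}

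\begin{proof}
Let $\rho:=\rho_{3m}(W)$. Before sampling, fix at most $k$ groups of diameter at
most $\rho$ that cover all but at most $3m$ points of $W$. The sample misses any
given set of at least $m$ points of $W$ with probability at most
$(8/9)^s\le e^{-s/9}$. There are at most $2^k$ unions of groups. So, except with
probability $2^ke^{-s/9}\le(2|U|)^{-(c+1)}$, the sample meets every union of
groups that has at least $m$ points.

In that event, the groups containing no sample have fewer than $m$ points in
total. Every point of every other group is within $\rho$ of $Q$. Thus fewer than
$3m+m$ points of $W$ are farther than $\rho$ from $Q$, and Line~3 keeps all of
them. Each removed point is therefore within $\rho$ of its nearest sample, and
each cluster has diameter at most $2\rho$.
\end{proof}

\subsection{Our Dynamic Algorithm}

Preprocessing takes place at time $0$, and the $t$-th update at time $t$.

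\medskip\noindent
{\bf Preprocessing:} Set $W\leftarrow U$, with all layers empty, and call
$\Rebuild(0)$.

\medskip\noindent
{\bf Handling the update at time $t$:} Add an inserted point to $W$, or remove a
deleted point from the buffer or cluster that holds it. Drop a cluster if it
becomes empty. Then call $\Rebuild(t)$.

\medskip\noindent
{\bf The rebuilding schedule:} Layer $i$ is \emph{due} at time $t$ if $2^i$
divides $t$. Algorithm~\ref{alg:rebuild} rebuilds the layers that are due. At
time $0$ this means all of them, but the calls with $2^i\ge|U|$ would do nothing.
We skip those calls, and regard them as made in the analysis.

\begin{algorithm}[H]
\caption{$\Rebuild(t)$}\label{alg:rebuild}
\begin{algorithmic}[1]
\STATE Empty every layer that is due at time $t$, moving its points into $W$
\STATE Call $\Peel(i)$ for every layer $i$ that is due at time $t$, in decreasing
order of $i$
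\end{algorithmic}
\end{algorithm}

\begin{invariant}\label{inv:size}
Every call to $\Peel(i)$ starts with $|W|\le9\cdot2^i$. Consequently, layer $i$
never holds more than $5\cdot2^i$ points.
\end{invariant}

\begin{proof}
If the call is at time $t$, the latest call to $\Peel(i+1)$ was at time $t$ or
$t-2^i$. It ended with $|W|\le8\cdot2^i$ and with layers $0,\dots,i$ empty. No
higher layer has been emptied into $W$ since then. So each point now in $W$ was
in $W$ at that moment, or is one of at most $2^i$ points inserted later. An
active call keeps $4\cdot 2^i$ of these points in $W$, and a layer gains no
points between its rebuilds.
\end{proof}

\begin{claim}\label{cl:n}
Suppose that $\Peel(i)$ is active at a time when $|U|=n'$, and that $|U|=n$ at
most $2^i$ updates earlier or later. Then $2^{i+1}<n$ and $n/2\le n'\le2n$.
\end{claim}

\begin{proof}
An active call has $n'>4\cdot2^i$, so $|n-n'|\le2^i<n'/4$.
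\end{proof}

A nonempty layer $i$ was created by an active call fewer than $2^i$ updates ago.
By Claim~\ref{cl:n}, there are thus $O(\log n)$ nonempty layers, each with
$O(k')$ clusters. Every rebuild ends with $\Peel(0)$, so $|W|\le4$ between
updates. Let $\mathcal C$ be the partition of $U$ into the clusters and the
singletons of $W$. We have shown that
\begin{equation}\label{eq:size}
|\mathcal C|=O(k'\log n).
\end{equation}
The next lemma, proved in Section~\ref{sec:approx}, bounds the cost of this
partition.

\begin{lemma}\label{lem:approx}
At any given time, with probability at least $1-n^{-c}$,
\[
\sum_{C\in\mathcal C}|C|\cdot\diam(C)^p\le5\cdot4^p\cdot\opt(U).
\]
\end{lemma}

\noindent
{\bf Answering a query:} Pick any point from each $C\in\mathcal C$ and give it
weight $|C|$. Run the algorithm of Theorem~\ref{thm:static} on the resulting
weighted instance $(R,w)$, and return its output $S^*$. Note that
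$S^*\subseteq R\subseteq U$. By~\eqref{eq:size}, a query takes time
$O(|R|^2+|R|\log n)=O((k'\log n)^2)$.

\begin{corollary}\label{cor:approx}
Whenever the inequality of Lemma~\ref{lem:approx} holds,
$\cost(S^*)=O(1)\cdot\opt(U)$.
\end{corollary}

\begin{proof}
We follow~\cite{GMMO00}. Let $\sigma(x)\in R$ be the point picked from the part
containing $x$, and write $\|f(x)\|:=(\sum_{x\in U}|f(x)|^p)^{1/p}$. Let $Z$ be
an optimal solution for $U$, and let $v:=\|d(x,Z)\|=\opt(U)^{1/p}$. By
hypothesis, $\|d(x,\sigma(x))\|\le20v$.

Move each center of $Z$ to its nearest point of $R$. The resulting set $Z'$
satisfies $d(y,Z')\le2d(y,Z)$ for all $y\in R$. The weighted cost of any
$S\subseteq R$ is $\|d(\sigma(x),S)\|^p$. So, if $\alpha\ge1$ is the ratio of the
static algorithm, the triangle inequalities for $d$ and $\|\cdot\|$ give
\begin{align*}
\|d(x,S^*)\|&\le20v+\|d(\sigma(x),S^*)\|\le20v+\alpha\|d(\sigma(x),Z')\|\\
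&\le20v+2\alpha\|d(\sigma(x),Z)\|\le20v+2\alpha(20v+v).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:time}
The amortized update time is $O(k'\log n)$.
\end{lemma}

Theorem~\ref{thm:main} follows from the bound on the query time,
Corollary~\ref{cor:approx}, and Lemmas~\ref{lem:approx} and~\ref{lem:time}. We
now prove these two lemmas.

\subsection{Proof of Lemma~\ref{lem:approx}}\label{sec:approx}

For each $i$, consider the latest call to $\Peel(i)$, whose time is fixed by the
schedule. By Claim~\ref{cl:n}, it can be active only if $2^{i+1}<n$ and $U$ then
had at least $n/2$ points. By Invariant~\ref{inv:size} and
Lemma~\ref{lem:sample}, it fails with probability at most $n^{-(c+1)}$, whatever
happened before it. Fewer than $n$ values of $i$ are involved, so with
probability at least $1-n^{-c}$ none of these calls fails. Assume that this is
the case.

Let $Z$ be an optimal solution for the current set $U$. List $U$ as
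$x_1,\dots,x_n$ so that the distances $a_j:=d(x_j,Z)$ satisfy
$a_1\ge\cdots\ge a_n$.

Fix a nonempty layer $i$ and put $m:=2^i$, so that $2m<n$. Let $X$ be the buffer
at the start of the call that created this layer. Discard from $X$ the points
deleted since that call, of which there are fewer than $m$, and any of
$x_1,\dots,x_{2m}$ that it contains. Each remaining point belongs to $U$ and is
within $a_{2m}$ of $Z$. Grouping these points by their nearest center shows that
\[
\rho_{3m}(X)\le2a_{2m}.
\]
The call did not fail, and its clusters have only lost points since. Hence they
have diameter at most $4a_{2m}$. They hold at most $5m$ points by
Invariant~\ref{inv:size}, so
\[
\sum_{C\text{ in layer }i}|C|\cdot\diam(C)^p
\;\le\;5m\,(4a_{2m})^p
\;\le\;5\cdot4^p\sum_{j=m+1}^{2m}a_j^p .
\]
The ranges $2^i<j\le2^{i+1}$ are disjoint, singletons have diameter $0$, and
$\sum_ja_j^p=\opt(U)$. Summing over the layers proves the lemma. \qed

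\subsection{Proof of Lemma~\ref{lem:time}}

Store the buffer and each cluster as a doubly linked list together with its size,
and each layer as a doubly linked list of clusters. A balanced search tree maps
each point to its record, which holds its list and its position there. Apart from
$\Rebuild$, an update then takes $O(\log n)$ time. The first $T$ updates make at
most $\sum_i T/2^i=2T$ calls to $\Peel$, so inactive calls and visits to empty
layers take $O(1)$ amortized time.

By Invariant~\ref{inv:size}, an active call to $\Peel(i)$ computes $O(2^ik')$
distances and sorts $O(2^i)$ numbers. It takes $O(2^ik')$ time, which also covers
emptying the layer at its next rebuild. At time $0$, these costs form a geometric
series with sum $O(nk')$. At any later time, we divide the cost of the call
equally among the last $2^i$ updates. Each update is charged at most once by each
layer. By Claim~\ref{cl:n}, an update at which $|U|=n$ is charged by only
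$O(\log n)$ layers, and each charge is $O(k+\log n)$. \qed

\begin{remark}\label{rem:adaptive}
Suppose that $N$ bounds both $|U|$ and the number of updates, and use $N$ in
place of $|U|$ in the sample size. There are at most $3N$ active calls, and each
fails with probability at most $(2N)^{-(c+1)}$ conditioned on the past. So with
probability at least $1-N^{-c}$, no call ever fails. The rest of the analysis is
deterministic. All queries then succeed simultaneously, even if the updates are
chosen from a fixed metric space by an adversary who sees the algorithm's past
random choices. The time bounds hold with $k'=k+\log N$.
\end{remark}

\appendix

\section{Removing the Aspect Ratio from Theorem~\ref{thm:static}}
\label{app:aspect}

This standard step concerns only the static algorithm, and is unnecessary when
$\Delta$ is polynomial in $n$. Let $(R,w)$ have $\ell$ points, positive integer
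weights with sum $n$, and optimal cost $\opt_w$. Let $\beta\ge1$ be the ratio in
Theorem~\ref{thm:static}. We find a $2\beta$-approximate solution in time
$O(\ell^2+\ell\log n)$.

If $\ell\le k$, return $R$. Otherwise pick a set $G$ of $k$ points by
farthest-first traversal~\cite{Gonzalez85}, in $O(\ell k)$ time, and let
$r:=\max_{y\in R}d(y,G)$. If $r=0$, return $G$. Otherwise $G$ and a point
farthest from it form $k+1$ points at pairwise distances at least $r$. In any
solution, two of them have the same nearest center. Hence
\[
(r/2)^p\le\opt_w\le nr^p .
\]
Put $\delta:=r/(2n)$ and $D:=3\beta nr$, and define
$d'(x,y):=\min\{\max\{d(x,y),\delta\},D\}$ for $x\ne y$. Both operations preserve
the triangle inequality, so $d'$ is a metric, and its aspect ratio is at most
$6\beta n^2$. Apply Theorem~\ref{thm:static} to $d'$ and return its output $S$.

Since $(d')^p\le d^p+\delta^p$, the optimal cost under $d'$ is at most
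$\opt_w+n\delta^p\le2\opt_w$. The cost of $S$ under $d'$ is therefore at most
$2\beta\opt_w\le2\beta nr^p<D^p$. All weights are at least $1$, so every $y\in R$
has $d'(y,S)<D$, and thus $d(y,S)\le d'(y,S)$. It follows that the cost of $S$
under $d$ is also at most $2\beta\opt_w$.

\end{document}
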